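# Directed simplices in higher order tournaments: the order of growth, and Turán densities in large uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_d$ be the largest limiting density of directed simplices in a tournament of order $d$. Leader and Tan proved that $\Omega(d^{-2})\le c_d\le 1/(d+1)$ and asked for the rate of growth. We prove that $c_d=\Theta(1/d)$. In fact, $O(d)$ tournaments suffice to direct almost all simplices. It follows that the $r$-uniform suspension of every 3-chromatic graph has Turán density $\Theta(1/r)$, which settles the order of magnitude for all graph suspensions. The same method shows that the $r$-graph with $r+1$ vertices and $k$ edges has Turán density $(k-O(\sqrt{k\log k}))/r$, uniformly in $r$.

## 1. Introduction

### Higher order tournaments

A *$d$-tournament* assigns an orientation to every $d$-subset of a finite set. A $(d+1)$-set is *directed* if any two of its $d$-subsets induce opposite orientations on their intersection. Let $c_d$ be the limit, as $n\to\infty$, of the largest proportion of directed $(d+1)$-sets in a $d$-tournament on $n$ vertices. Leader and Tan [7] proved that

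$$\frac1{1+\binom{d+1}2}\le c_d\le\frac1{d+1}.$$

They asked whether their construction is nearly optimal, and how fast $c_d$ decays. I know of no later improvement to the order of either bound. We show that the upper bound has the right order.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n>d\ge2$, there are at most $Cd$ $d$-tournaments on $[n]$ with the following property: all but at most a $(d+1)^{-5}$ fraction of the $(d+1)$-sets are directed in at least one of them. In particular,*

$$c_d=\Theta(1/d).$$

### Turán densities

Write $\pi(H)$ for the Turán density of an $r$-graph $H$. Let $H_k^r$ be the $r$-graph with $r+1$ vertices and $k$ edges. The classical upper bound is $\pi(H_k^r)\le(k-2)/r$ for $3\le k\le r+1$; see [8, 9].

After work of Sidorenko [9], Clemen [1], and Yang and Zhu [10], the order of $\pi(H_3^r)$ was recently found by Pikhurko, Yang and Zhu [8]. They proved $\pi(H_3^r)\ge(e^{-1}-o(1))/r$, and they report an independent proof of the order by Pickhardt.

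For a graph $G$, its *suspension* (or *augmentation*) $G(r)$ is obtained by adding the same $r-2$ new vertices to every edge. Thus $K_3(r)=H_3^r$. The directed simplices of a tournament contain no suspension of *any* odd cycle. So $c_d\le\pi(H_3^{d+1})$, but a lower bound on $\pi(H_3^{d+1})$ does not give one on $c_d$.

The following was known about suspensions.

- If $G$ is bipartite, then $\pi(G(r))=0$, by a theorem of Erdős [3].
- If $G$ has chromatic number at least 4, then $\pi(G(r))$ is bounded away from 0, by Ellis, Ivan and Leader [2].
- If $G$ is 3-chromatic, then $G(r)$ lies in a blow-up of $H_3^r$, so $\pi(G(r))\le1/r$. The best general lower bound was $1/(r(\log r)^{1+o(1)})$ for fixed $G$ [8, Theorem 1.5].

We close the remaining gap, with one construction for all $G$.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $n\ge r\ge2$, some $r$-graph on $n$ vertices has at least $\frac cr\binom nr$ edges and has a bipartite link graph at every $(r-2)$-set. Consequently, for every 3-chromatic graph $G$,*

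$$\frac cr\le\pi(G(r))\le\frac1r .$$

Thus $\pi(G(r))$ is $0$, $\Theta(1/r)$ or $\Theta(1)$ according as the chromatic number of $G$ is 2, 3 or at least 4.

For larger $k$, Pikhurko, Yang and Zhu proved that $\pi(H_k^r)=(1+o(1))k/r$ when $k/\log r\to\infty$. Assuming only $k\to\infty$, they obtained the lower bound $(\frac12-o(1))k/r$ [8, Corollaries 1.3 and 1.4]. We determine the asymptotics with no condition relating $k$ to $r$.

**Theorem 3.** *There is an absolute constant $C$ such that, for all $3\le k\le r+1$,*

$$\pi(H_k^r)\ge\frac{k-C\sqrt{k\log k}}{r}.$$

*Hence $\pi(H_k^r)=(1+o(1))k/r$ as $k\to\infty$, uniformly in $r$.*

### The method

We colour almost all $r$-sets so that every colour class has the desired property. A standard approach splits the ground set into blocks, colours within each block, and combines the colours by checksums. Checksums of this kind appear in Graham and Sloane [5] and Frankl and Rödl [4]. Yang and Zhu [10] combine them with colourings made from randomly permuted copies of one family. The difficulty is that all blocks must be coloured simultaneously, and ensuring this directly costs logarithmic factors.

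We introduce two operations, each of which increases the number of colours per point by a factor of only $1+o(1)$.

- *Repair* (Section 3) makes uncoloured sets much rarer. All blocks share one spare checksum value, which gives access to a second colouring.
- *Refinement* (Section 4) replaces each point by many clones and colours the sets that contain a few clones of the same point. This keeps the ground set much larger than $r^2$, as the final blow-up requires.

Alternating the two operations gives summable losses. Logarithms are natural throughout.

## 2. Admissible colourings

All ground sets are finite and linearly ordered, and products are ordered lexicographically. Put

$$\operatorname{rk}(x,F)=|\{z\in F:z<x\}|.$$

We write $F+x$ for $F\cup\{x\}$ when $x\notin F$, and $A-a$ for $A\setminus\{a\}$ when $a\in A$. Sets $F+x$ and $F+y$ with $x\ne y$ are *adjacent*.

A family $\mathcal C$ of sets, possibly of different sizes, is *orientable* if there is a *sign function* $s:\mathcal C\to\mathbb Z_2$ such that

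$$s(F+x)+\operatorname{rk}(x,F)\equiv s(F+y)+\operatorname{rk}(y,F)\pmod 2\tag{1}$$

for all adjacent $F+x,F+y\in\mathcal C$. This property does not depend on the order. To pass to another order, add to $s(A)$ the number of pairs in $A$ on which the two orders disagree.

**Lemma 4.** *Let $\mathcal C$ be an orientable $r$-graph, $r\ge2$. Then all its edges are directed in some $(r-1)$-tournament, and the link graph of every $(r-2)$-set is bipartite.*

*Proof.* Encode orientations by elements of $\mathbb Z_2$, relative to the increasing order. Orientation $t$ of $F$ then induces orientation $t+\operatorname{rk}(z,F)$ of $F-z$. So a tournament is a $\mathbb Z_2$-valued function $T$ on $(r-1)$-sets, and $A$ is directed exactly when $T(A-a)+\operatorname{rk}(a,A)$ is independent of $a\in A$.

Put $T(F)=s(F+x)+\operatorname{rk}(x,F)$ if some $F+x$ lies in $\mathcal C$, and $T(F)=0$ otherwise. This is well defined by (1), and it directs every member of $\mathcal C$.

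Now let $|S|=r-2$ and put $\beta(x)=T(S+x)+\operatorname{rk}(x,S)$. If $x<y$ and $S+x+y$ is directed, then in $\mathbb Z_2$

$$T(S+y)+\operatorname{rk}(x,S)=T(S+x)+\operatorname{rk}(y,S)+1.$$

Hence $\beta(x)\ne\beta(y)$. ∎

A family $\mathcal C$ is *$H_k$-free* if no set $B$ has $k$ elements $b$ with $B-b\in\mathcal C$. We treat two cases in parallel:

- **Case O:** *admissible* means orientable.
- **Case H:** *admissible* means $H_k$-free, for a given $k\ge7$.

Both properties pass to subfamilies and are preserved by permutations of the ground set.

An *admissible $M$-colouring on $\Omega$* is a partial map $\chi$ from $2^\Omega$ to a set of size $M$ whose colour classes are all admissible. We identify the colours with $\mathbb Z_M$ when convenient. In Case O we combine the sign functions of the classes into a single function $s$ on the coloured sets.

The *blocks* of a set $A\subseteq I\times\Omega$ are the sets $A_j=\{\omega:(j,\omega)\in A\}$, for $j\in I$.

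**Lemma 5 (gluing).** *Let $\chi$ be an admissible colouring on $\Omega$. Let $\mathcal C$ be a family of subsets of $I\times\Omega$, all of whose blocks are coloured. Suppose that any two adjacent $A,A'\in\mathcal C$ differ in only one block $j$, and that $\chi(A_j)=\chi(A'_j)$. Then $\mathcal C$ is admissible. In Case O, a sign function is $\bar s(A)=\sum_j s(A_j)$.*

*Proof.* We have $\operatorname{rk}((j,\omega),F)=\sum_{l<j}|F_l|+\operatorname{rk}(\omega,F_j)$. So (1) for $\bar s$ follows from (1) in block $j$.

In Case H, suppose that $B-b_1,\dots,B-b_k$ are distinct members of $\mathcal C$. They are pairwise adjacent, so all the $b_i$ lie in one block $j$. The $k$ corresponding subsets of $B_j$ then have the same colour, a contradiction. ∎

**Lemma 6 (pullback).** *Let $\chi$ be an admissible colouring on $\Omega$, and let $f:V\to\Omega$ be any map. Give $A\subseteq V$ the colour $\chi(f(A))$ whenever $f$ is injective on $A$ and $f(A)$ is coloured. This colouring is admissible.*

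*Proof.* In Case O, order $V$ so that $f$ is nondecreasing, and use the sign $s(f(A))$. If $f$ is injective on $F+x$, then $\operatorname{rk}(x,F)=\operatorname{rk}(f(x),f(F))$. Adjacent coloured sets have equal or adjacent images, so (1) holds.

In Case H, a set $B$ on which $f$ is injective inherits the required condition from $f(B)$. Any other $B$ has at most two coloured subsets $B-b$. ∎

We need typical sets to be at some distance from all uncoloured sets. Define

$$\rho_\chi(X)=\min\{|X\triangle Y|:Y\subseteq\Omega\text{ is uncoloured}\},$$

with $\min\emptyset=\infty$. For a real number $K$ with $0\le K\le|\Omega|$, put

$$p_i(\chi,K)=\max_{0\le r\le K}\ \Pr\big(\rho_\chi(X)\le i\big),$$

where $X$ is a uniformly random $r$-subset of $\Omega$.

We use the Chernoff bound in the following form [6, Theorems 2.1 and 2.10]. If $0<\eta<1$ and $Z$ is binomial or hypergeometric with mean at most $(1-\eta)K$, then

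$$\Pr(Z>K)\le e^{-\eta^2K/2}.\tag{2}$$

## 3. Repair

**Lemma 7.** *Let $0<\eta,\theta<1$ and $1\le q\le K\le|\Omega|$, where $q+1$ is a power of 2. Let $\chi$ be an admissible $M$-colouring on $\Omega$ with $p_i(\chi,K)\le\theta^{3-i}$ for $i=0,1,2$. Then there is an admissible $(q+1)M$-colouring $\chi_1$ on a set of size $q|\Omega|$ such that*

$$p_i\big(\chi_1,(1-\eta)qK\big)\le9qK\,\theta^{4-i}+q\,e^{-\eta^2K/2}\qquad(i=0,1,2).$$

*Proof.* Write $\rho=\rho_\chi$.

**A second colouring.** Let $X$ be a uniform $r$-subset of $\Omega$, and let $\sigma$ be an independent uniform permutation of $\Omega$. Then $X$ and $\sigma X$ are independent uniform $r$-sets. Hence, for $r\le K$ and $i\le2$, the quantity

$$\theta^{-(6-2i)}\Pr\nolimits_X\big(\rho(X)\le i,\ \rho(\sigma X)\le i\big)$$

has mean at most 1 over $\sigma$. There are at most $6K$ pairs $(r,i)$. Summing over them, we can fix $\sigma$ so that

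$$\Pr\nolimits_X\big(\rho(X)\le i,\ \rho(\sigma X)\le i\big)\le6K\theta^{6-2i}\le 6K\theta^{4-i}\tag{3}$$

for all these pairs.

For every $X\subseteq\Omega$, put $e(X)=0$ if $X$ is coloured by $\chi$, and $e(X)=1$ otherwise. Put $h(X)=\chi(X)$ if $e(X)=0$. Put $h(X)=\chi(\sigma X)$ if $e(X)=1$ and $\sigma X$ is coloured. Otherwise leave $h(X)$ undefined. The colouring $X\mapsto(e(X),h(X))$ is admissible, since each class is contained in a class of $\chi$ or in a permuted copy of one.

**The construction.** Write $q+1=2^t$ and $I=\mathbb F_2^t\setminus\{0\}$. We colour $A\subseteq I\times\Omega$ if

- $h(A_j)$ is defined for every $j$, and
- at most one $j$ satisfies $\rho(A_j)\le1$.

Its colour is $\chi_1(A)=(g_1(A),g_2(A))$, where

$$g_1(A)=\sum_{j\in I}\big(|A_j|+e(A_j)\big)\,j\in\mathbb F_2^t,\qquad g_2(A)=\sum_{j\in I}h(A_j)\in\mathbb Z_M.$$

Note that $g_1$ is defined for all sets.

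**Admissibility.** Suppose that $A=F+(j,x)$ and $A'=F+(l,y)$ are adjacent and have the same colour. Subtracting $g_1(F)$ from $g_1(A)=g_1(A')$ gives

$$\big(1+e(F_j+x)+e(F_j)\big)\,j=\big(1+e(F_l+y)+e(F_l)\big)\,l.\tag{4}$$

If $j\ne l$, both sides must be zero. Then $e(F_j+x)\ne e(F_j)$ and $e(F_l+y)\ne e(F_l)$. So both $A_j=F_j+x$ and $A_l=F_l$ are within distance 1 of an uncoloured set. This is impossible because $A$ is coloured.

Thus $j=l$. Now (4) gives $e(A_j)=e(A'_j)$, and $g_2$ gives $h(A_j)=h(A'_j)$. Lemma 5, applied to the colouring $(e,h)$, shows that $\chi_1$ is admissible.

**The probability bound.** Let $X$ be a uniform $r$-subset of $I\times\Omega$, with $r\le(1-\eta)qK$. By (2), the probability that some block has more than $K$ elements is at most $qe^{-\eta^2K/2}$. Condition on block sizes that are all at most $K$. The blocks are then independent and uniform.

If $X$ is within distance $i$ of a set not coloured by $\chi_1$, then one of the following holds:

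1. some $j$ has $\rho(X_j)\le i$ and $\rho(\sigma X_j)\le i$;
2. some $j\ne l$ have $\rho(X_j)+\rho(X_l)\le i+2$.

By (3), the first event has probability at most $6qK\theta^{4-i}$. The inequality $\Pr(\rho(X_j)\le a)\le\theta^{3-a}$ holds for all integers $a\ge0$, trivially so for $a\ge3$. Hence the second event has probability at most

$$\binom q2\sum_{a=0}^{i+2}\theta^{3-a}\,\theta^{3-(i+2-a)}\le\tfrac52q^2\theta^{4-i}.$$

Since $q\le K$, the lemma follows. ∎

## 4. Refinement

**Lemma 8.** *Let $\chi$ be an admissible $M$-colouring on $\Omega$. Let $0<\eta<1$ and $1\le K\le|\Omega|$. Let $q\ge2$ and $L\ge1$ be integers, and put $N=q^2L|\Omega|$. In Case O, assume that $M\ge65q^2\log N$. Then there is an admissible $(q+1)(q+2)M$-colouring $\chi_2$ on a set of size $N$ such that, for $i=0,1,2$,*

$$p_i\big(\chi_2,(1-\eta)q^2K\big)\le q^2\Big(p_i(\chi,K)+e^{-\eta^2K/2}\Big)+\Big(\frac{q^2K^2}{|\Omega|}\Big)^{3-i}.$$

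*Proof.* Put $\bar\Omega=[q]\times[q]\times\Omega$ and $\Omega^*=\bar\Omega\times[L]$. A point $x=(u,v,\omega,l)$ has *row* $u(x)=u$, *column* $v(x)=v$ and projection $\bar x=(u,v,\omega)$. The points with a given projection form a *fibre*. Fibres are intervals of $\Omega^*$.

For $A\subseteq\Omega^*$, let $\bar A\subseteq\bar\Omega$ be its projection, with blocks $\bar A_{uv}\subseteq\Omega$. Define the *excess* of $A$ by $\operatorname{exc}(A)=|A|-|\bar A|$. Let $P(A)$ be the set of points of $A$ that share a fibre with another point of $A$. Then $|P(A)|\le2\operatorname{exc}(A)$, and $P(A)$ meets at most $\operatorname{exc}(A)$ fibres.

**Auxiliary functions.** To each $P\subseteq\Omega^*$ that has at most four points and meets at most two columns, we attach a function $w_P:\Omega^*\to\mathbb Z_2$ and an element $\mu(w_P)\in\mathbb Z_M$. In Case H, take $w_P=0$ and $\mu=0$.

In Case O, fix a family $\Phi$ of at most $65\log N$ functions $\Omega^*\to\mathbb Z_2$ such that every assignment of values to at most four points extends to a member of $\Phi$. A random family of $\lceil64\log N\rceil$ functions works with positive probability. Indeed, there are $16\binom N4\le N^4$ assignments to four points, and each is missed with probability less than $N^{-4}$.

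Choose $\lambda_P\in\Phi$ with $\lambda_P(x)=\operatorname{rk}(x,P)+\operatorname{rk}(\bar x,\bar P)$ for all $x\in P$. Let $w_P$ equal $\lambda_P$ on the columns that meet $P$, and 0 elsewhere. In particular,

$$w_P(x)\equiv\operatorname{rk}(x,P)+\operatorname{rk}(\bar x,\bar P)\pmod 2\qquad(x\in P).\tag{5}$$

The number of distinct functions $w_P$ is at most $\big(1+q+\binom q2\big)|\Phi|\le q^2|\Phi|\le M$. Let $\mu$ be an injection from the set of these functions into $\mathbb Z_M$.

In both cases, for fixed $P$ the pair $(v(x),w_P(x))$ takes at most $q+2$ values. Choose $\ell_P:\Omega^*\to\mathbb Z_{q+2}$ so that $\ell_P(x)$ determines this pair.

**The construction.** We colour $A\subseteq\Omega^*$ if $\operatorname{exc}(A)\le2$ and every block $\bar A_{uv}$ is coloured by $\chi$. With $P=P(A)$, the colour $\chi_2(A)$ is the triple

$$
\begin{aligned}
g_1(A)&=\sum_{u,v}u\,|\bar A_{uv}|&&\in\mathbb Z_{q+1},\\
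g_2(A)&=\sum_{x\in A}\ell_P(x)&&\in\mathbb Z_{q+2},\\
g_3(A)&=\mu(w_P)+\sum_{u,v}\chi(\bar A_{uv})&&\in\mathbb Z_M.
\end{aligned}
$$

Again $g_1$ is defined for all sets.

**Adjacent sets of one colour.** Suppose that $A=F+x$ and $A'=F+y$ are adjacent and have the same colour. Call a point *new* if its fibre misses $F$, and *old* otherwise. The difference $g_1(A)-g_1(F)$ equals $u(x)\ne0$ if $x$ is new, and equals 0 if $x$ is old. So there are two possibilities.

*(a) Both points are new and lie in the same row.* Then $P(A)=P(A')=P(F)$; write $w=w_{P(F)}$. Equality of $g_2$ gives $v(x)=v(y)$ and $w(x)=w(y)$. Thus $\bar x$ and $\bar y$ lie in one block $(u,v)$. Equality of $g_3$ gives $\chi(\bar A_{uv})=\chi(\bar A'_{uv})$.

*(b) Both points are old.* Then $\bar A=\bar A'=\bar F$, and equality of $g_3$ gives $w_{P(A)}=w_{P(A')}$. Again write $w$ for this common function.

**Admissibility in Case H.** Suppose that $k$ distinct sets $B-b_1,\dots,B-b_k$ have one colour. Then $\operatorname{exc}(B)\le3$, so $|P(B)|\le6<k$. We may therefore assume that $b_1$ is the only point of $B$ in its fibre.

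For $j>1$, take $F=B-b_1-b_j$. The point $b_1$ is new, so (a) applies. Thus $b_j$ is also the only point of $B$ in its fibre. Moreover, the distinct points $\bar b_1,\dots,\bar b_k$ lie in one block $(u,v)$, and the $k$ sets $(\bar B-\bar b_j)_{uv}$ have the same $\chi$-colour. This contradicts the admissibility of $\chi$.

**Admissibility in Case O.** All sign calculations are modulo 2. Let $m_A(z)$ be the number of points of $A$ with projection $z$. Put

$$\tau(A)=\sum_{z\in\bar A}\big(m_A(z)-1\big)\operatorname{rk}(z,\bar A).$$

For coloured $A$, define

$$s^*(A)=\bar s(\bar A)+\tau(A)+\sum_{a\in A}w_{P(A)}(a),\qquad\text{where }\bar s(\bar A)=\sum_{u,v}s(\bar A_{uv}).$$

We verify (1) for $s^*$ in each of the two possibilities.

In (a), we have

$$\tau(A)=\tau(F)+\sum_{z\in\bar F,\ z>\bar x}\big(m_F(z)-1\big),$$

$$\operatorname{rk}(x,F)=\operatorname{rk}(\bar x,\bar F)+\sum_{z\in\bar F,\ z<\bar x}\big(m_F(z)-1\big).$$

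The two sums add up to $\operatorname{exc}(F)$. Hence

$$s^*(A)+\operatorname{rk}(x,F)=\Big[\bar s(\bar F+\bar x)+\operatorname{rk}(\bar x,\bar F)\Big]+w(x)+\tau(F)+\operatorname{exc}(F)+\sum_{a\in F}w(a).$$

The bracket is unchanged when $x$ is replaced by $y$. This is trivial if $\bar x=\bar y$, and otherwise follows from Lemma 5 applied to $\{\bar A,\bar A'\}$. Since also $w(x)=w(y)$, equation (1) holds.

In (b), we have $\tau(A)=\tau(F)+\operatorname{rk}(\bar x,\bar F)$ and $x\in P(A)$. Each point of $A\setminus P(A)$ contributes equally to $\operatorname{rk}(x,A)$ and to $\operatorname{rk}(\bar x,\bar A)$. So (5) gives

$$w(x)=\operatorname{rk}(x,F)+\operatorname{rk}(\bar x,\bar F).$$

Therefore

$$s^*(A)+\operatorname{rk}(x,F)=\bar s(\bar F)+\tau(F)+\sum_{a\in F}w(a).$$

The same formula holds for $A'$ and $y$, with the same function $w$. So (1) holds here too.

**The probability bound.** Let $X$ be a uniform $r$-subset of $\Omega^*$, with $r\le(1-\eta)q^2K$. Adding or deleting a point changes the excess by at most 1 and the projection by at most one point. So if $X$ is within distance $i$ of an uncoloured set, then either $\operatorname{exc}(X)\ge3-i$, or $\rho_\chi(\bar X_{uv})\le i$ for some $(u,v)$.

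By symmetry, $\bar X_{uv}$ is uniform given its size. That size is at most the number of points of $X$ in row $u$ and column $v$, which is hypergeometric with mean at most $(1-\eta)K$. By (2),

$$\Pr\big(\rho_\chi(\bar X_{uv})\le i\big)\le p_i(\chi,K)+e^{-\eta^2K/2}.$$

Finally, expose the points of $X$ in random order. Given the earlier points, the next point lands in an occupied fibre with probability at most the proportion of occupied fibres. This proportion is at most $r/(q^2|\Omega|)$. Hence, for $j\ge1$,

$$\Pr(\operatorname{exc}(X)\ge j)\le\binom rj\Big(\frac r{q^2|\Omega|}\Big)^j\le\Big(\frac{q^2K^2}{|\Omega|}\Big)^j.$$

A union bound completes the proof. ∎

## 5. Iteration

For a large real number $Q$, put

$$\eta(Q)=\sqrt{500\log Q/Q}.$$

Thus $e^{-\eta(Q)^2K/2}\le Q^{-250}$ whenever $K\ge Q$.

A *$Q$-scheme with parameters $(K,M)$* is an admissible $M$-colouring $\chi$ on a set $\Omega$ such that

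$$Q^{120}\le|\Omega|\le2Q^{120},\qquad Q\le K\le Q^{12},\qquad p_i(\chi,K)\le Q^{-64(3-i)}\quad(i=0,1,2).$$

In Case O we also require $M\ge Q^2$. Below, $Q_*$ is a sufficiently large absolute constant. In particular, it does not depend on $k$.

**Lemma 9.** *Let $Q\ge Q_*$. If there is a $Q$-scheme with parameters $(K,M)$, then there is a $Q^{5/4}$-scheme with parameters $(K',M')$ satisfying*

$$\frac{K'}{M'}\ge\big(1-3\eta(Q)\big)\frac KM.$$

*Proof.* Put $\eta=\eta(Q)$ and $\theta=Q^{-64}$. Choose $q\in[Q/3,Q]$ with $q+1$ a power of 2. Lemma 7 gives a $(q+1)M$-colouring $\chi_1$ on $q|\Omega|$ points. With $K_1=(1-\eta)qK\in[Q,Q^{13}]$, it satisfies

$$p_i(\chi_1,K_1)\le9Q^{13}\theta^{4-i}+Q^{-249}.$$

Since $q^3|\Omega|\le Q^{150}$, we can choose an integer $L$ with $Q^{150}\le q^3L|\Omega|\le2Q^{150}$. Apply Lemma 8 to $\chi_1$ with $K_1$, $q$ and $L$. Its hypothesis in Case O holds because

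$$(q+1)M\ge qQ^2\ge65q^2\log(2Q^{150}).$$

We obtain an $M'$-colouring $\chi_2$ on $q^3L|\Omega|$ points. Put

$$M'=(q+1)^2(q+2)M,\qquad K'=(1-\eta)^2q^3K.$$

Then

$$p_i(\chi_2,K')\le9Q^{15-64(4-i)}+2Q^{-247}+Q^{-92(3-i)}.$$

After division by $Q^{-80(3-i)}$, the three terms are at most $9Q^{-1}$, $2Q^{-7}$ and $Q^{-12}$ respectively. Hence

$$p_i(\chi_2,K')\le Q^{-80(3-i)}=(Q^{5/4})^{-64(3-i)}.$$

Also $Q^{5/4}\le K'\le Q^{15}$, and in Case O we have $M'\ge Q^{5/2}$. So $\chi_2$ is a $Q^{5/4}$-scheme. Finally,

$$\frac{K'/M'}{K/M}\ge1-2\eta-\frac4q\ge1-3\eta.\qquad∎$$

The next proposition says that one scheme extends to all larger uniformities, with almost the same number of colours per point.

**Proposition 10.** *Let $Q_0\ge Q_*$, and suppose that there is a $Q_0$-scheme with parameters $(K_0,M_0)$. Let $n\ge r\ge Q_0K_0$. Then all but at most $r^{-5}\binom nr$ of the $r$-subsets of $[n]$ can be partitioned into at most*

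$$\big(1+10\eta(Q_0)\big)\frac{M_0}{K_0}\,r$$

*admissible families.*

*Proof.* Put $Q_{t+1}=Q_t^{5/4}$. Lemma 9 gives $Q_t$-schemes with parameters $(K_t,M_t)$ for all $t\ge0$. Since $\eta(Q_{t+1})\le\eta(Q_t)/2$, we have

$$\frac{K_t}{M_t}\ge\big(1-6\eta(Q_0)\big)\frac{K_0}{M_0}.\tag{6}$$

Take the largest $t$ with $Q_tK_t\le r$. Write $Q,K,M,\chi,\Omega$ for the data of this scheme, and put $\eta=\eta(Q)$. By maximality, $r<Q_{t+1}^{13}\le Q^{17}$. Let

$$m=\left\lceil\frac r{(1-\eta)K}\right\rceil\le r.$$

Colour $A\subseteq\mathbb Z_m\times\Omega$, whenever all its blocks are coloured, by

$$\Big(\sum_j j\,|A_j|,\ \sum_j\chi(A_j)\Big)\in\mathbb Z_m\times\mathbb Z_M.$$

For adjacent sets of one colour, the first coordinate shows that they differ in only one block. The second shows that this block has the same $\chi$-colour in both. So the colouring is admissible by Lemma 5. Using $r/K\ge Q$ and (6), the number of colours is

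$$mM\le\frac{1+1/Q}{1-\eta}\cdot\frac MK\,r\le\big(1+10\eta(Q_0)\big)\frac{M_0}{K_0}\,r.$$

By (2) and the bound on $p_0(\chi,K)$, a uniform $r$-set is uncoloured with probability at most $m(Q^{-192}+Q^{-250})\le2Q^{-175}$.

Now apply Lemma 6 to a uniformly random map $f:[n]\to\mathbb Z_m\times\Omega$. For a fixed $r$-set $A$, the map fails to be injective on $A$ with probability at most $r^2/Q^{120}\le Q^{-86}$. If it is injective on $A$, then $f(A)$ is a uniform $r$-set. So the expected proportion of uncoloured $r$-sets is at most

$$Q^{-86}+2Q^{-175}\le Q^{-85}\le r^{-5}.$$

Some $f$ does at least as well as the average. ∎

## 6. Proofs of the theorems

### Theorems 1 and 2

We work in Case O. Colour every subset of $\mathbb Z_N$ by the sum of its elements, as in [5]. Adjacent sets receive different colours, so every class is orientable. No set is uncoloured, so all the $p_i$ vanish. Taking $N=\lceil Q_*^{120}\rceil$ gives a $Q_*$-scheme with parameters $(Q_*,N)$.

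For $n\ge r\ge Q_*^2$, Proposition 10 now partitions all but at most an $r^{-5}$ fraction of $\binom{[n]}r$ into $O(r)$ orientable families. The same conclusion holds for $2\le r<Q_*^2$. In that range, pull back the sum colouring with $N=r^7$ along a random map. This uses at most $Q_*^{12}r$ colours, and it leaves each $r$-set uncoloured with probability at most $r^{-5}$.

Taking $r=d+1$ and applying Lemma 4 to each family gives the tournaments of Theorem 1. The largest family has density $\Omega(1/r)$, so $c_d=\Omega(1/d)$. The matching upper bound is that of [7].

By Lemma 4, every link graph of the largest family is bipartite. This family therefore contains no $G(r)$ with $G$ non-bipartite. Together with the upper bound recalled in Section 1, this proves Theorem 2. ∎

### Theorem 3

By increasing $C$, we may assume that $Q:=k-4\ge Q_*$. Put $\eta=\eta(Q)=O(\sqrt{\log k/k})$.

**The range $r\ge Q^2$.** We work in Case H. On a set of size $Q^{120}$, give one colour to all sets of size at most $k-2$, and leave the other sets uncoloured. This colouring is admissible, since a set $B$ with a coloured subset $B-b$ has fewer than $k$ elements. Every set of size at most $k-4$ is at distance at least 3 from all uncoloured sets. So this is a $Q$-scheme with parameters $(Q,1)$.

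The largest family given by Proposition 10 shows that

$$\pi(H_k^r)\ge\frac{1-r^{-5}}{1+10\eta}\cdot\frac{k-4}r=\frac{k-O(\sqrt{k\log k})}r.$$

**The range $k-1\le r<Q^2$.** Here the bound is already known from [8, Theorem 1.2]. For completeness, we give a short proof using a version of Sidorenko's circular construction [9].

Put $p=(1-\eta)Q/r$. Assign independent uniform points $z_v\in\mathbb R/\mathbb Z$ to the vertices $v\in[n]$. Independently, choose a uniformly random closed arc $J$ of length $p$. Declare an $r$-set $A$ to be an edge if $\sum_{v\in A}z_v\in J$ and no closed arc of length $p$ contains $k-1$ of the points $z_v$ with $v\in A$.

Suppose that $B-b_1,\dots,B-b_k$ are distinct edges. Then $z_{b_1},\dots,z_{b_k}$ lie in one arc of length $p$. The edge $B-b_1$ has $k-1$ points in that arc, a contradiction. So this $r$-graph is $H_k^r$-free.

An arc containing $k-1$ of the points of $A$ can be moved so that it starts at one of them. By (2), $A$ is therefore an edge with probability at least

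$$p\Big(1-r\Pr\big(\operatorname{Bin}(r-1,p)>Q\big)\Big)\ge p\,(1-Q^{-248})=\frac{k-O(\sqrt{k\log k})}r.$$

Some outcome has at least this edge density. ∎

## 7. What remains open

The lower-bound constants in Theorems 1 and 2 are extremely small, and no attempt was made to optimise them. For the triangle alone, the constant $1/e$ of [8] is far better. The results here do not decide whether $d\,c_d\to1$, or whether $r\,\pi(H_k^r)\to k-2$ for fixed $k$.

## References

1. F. C. Clemen, *Applications of sparse hypergraph colorings*, arXiv:2406.01499.
2. D. Ellis, M.-R. Ivan and I. Leader, *Turán densities for daisies and hypercubes*, Bull. London Math. Soc. 56 (2024).
3. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
4. P. Frankl and V. Rödl, *Lower bounds for Turán's problem*, Graphs Combin. 1 (1985), 213–216.
5. R. L. Graham and N. J. A. Sloane, *Lower bounds for constant weight codes*, IEEE Trans. Inform. Theory 26 (1980), 37–43.
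6. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
7. I. Leader and T. S. Tan, *Directed simplices in higher order tournaments*, Mathematika 56 (2010), 173–181; arXiv:0906.4027.
8. O. Pikhurko, J. Yang and X. Zhu, *Turán densities of hypergraph augmentations*, arXiv:2610.11757.
9. A. Sidorenko, *Turán numbers of $r$-graphs on $r+1$ vertices*, J. Combin. Theory Ser. B (2024); arXiv:2205.02006.
10. J. Yang and X. Zhu, *Near-optimal Turán densities of $r$-graphs on $r+1$ vertices*, arXiv:2608.18924.
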